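\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ortho}{\textsc{OrthogonalPlanarity}}
\newcommand{\hv}{\textsc{HV-Planarity}}

\title{Rounded Sketches and Approximate Bend Minimization of Bounded Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximate Bend Minimization of Bounded Treewidth Graphs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Minimizing the bends of a planar orthogonal drawing over all embeddings is W[1]-hard when parameterized by treewidth, even to within any factor. We show that it nevertheless has a parameterized approximation scheme with a natural error term. For a graph of treewidth $k$ with $\sigma$ vertices of degree at most two, we compute a drawing with at most $\opt+\varepsilon(\opt+\sigma)$ bends in $(k/\varepsilon)^{O(k)}\,n\log^3 n$ time. Under standard assumptions, neither error term can be dropped and the exponent of $1/\varepsilon$ must be linear in $k$. To show this, we prove that exact bend minimization is NP-hard, and W[1]-hard by treewidth, already for 4-regular graphs. This settles a conjecture of Di Giacomo et al.\ (GD 2023). The same reduction shows that \hv{} is W[1]-hard by treewidth on subcubic graphs.
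\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing} of a planar graph, edges are non-crossing polylines made of axis-parallel segments. Such drawings exist exactly for the \emph{planar 4-graphs}, the planar graphs of maximum degree at most four~\cite{book}. We write $\opt(G)$ for the least number of bends in an orthogonal drawing of $G$, over all its embeddings. \ortho{} is the problem of deciding whether $\opt(G)\le b$.

For a fixed embedding, Tamassia~\cite{tamassia} reduced bend minimization to minimum-cost flow. For a free embedding, Garg and Tamassia~\cite{gt} showed that even the case $b=0$ is NP-complete. Polynomial algorithms are known for subcubic graphs and for series-parallel graphs~\cite{dlv,dlop,sketch}, and for a cost model in which the first bend of each edge is free~\cite{brw}.

Three parameters have been studied to go beyond these cases: the treewidth $k$, the number $b$ of bends, and the number $\sigma$ of vertices of degree at most two. Di Giacomo, Liotta and Montecchiani~\cite{sketch} introduced \emph{orthogonal sketches} and obtained an algorithm that is FPT in $k+b+\sigma$ and runs in $n^{O(k)}$ time. Di Giacomo, Didimo, Liotta, Montecchiani and Ortali~\cite{ddlmo} showed that $b+\sigma$ suffices, and conjectured that $\sigma$ alone gives a problem that is at least W[1]-hard. Jansen et al.~\cite{jansen} proved W[1]-hardness in $k$ for $b=0$, which also excludes any multiplicative approximation in FPT time. It thus remained unclear whether treewidth gives any fixed-parameter guarantee for graphs that need many bends.

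\smallskip\noindent\textbf{Contribution.} We show that it does. Bends and vertices of degree at most two are the only places where a drawing can have a reflex angle. We minimize bends up to an arbitrarily small fraction of their combined number, in near-linear time.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex planar 4-graph of treewidth $k\ge1$ with $\sigma$ vertices of degree at most two, and let $0<\varepsilon\le 1/2$. An orthogonal drawing of $G$ with at most $\opt(G)+\varepsilon(\opt(G)+\sigma)$ bends can be computed deterministically in $(k/\varepsilon)^{O(k)}\,n\log^3 n$ time.
\end{theorem}

\noindent No connectivity assumption is made. For graphs of minimum degree three, Theorem~\ref{thm:main} is a $(1+\varepsilon)$-approximation. With $\varepsilon=1/(b+\sigma+2)$ it decides \ortho{} exactly, so it recovers the fixed-parameter tractability proved in~\cite{sketch}.

One might hope for an exact algorithm when $\sigma$ is small, since the reductions in~\cite{gt,jansen} depend on having many degree-2 vertices. Our second result excludes this, and proves the conjecture of~\cite{ddlmo} in a stronger form.

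\begin{theorem}\label{thm:hard}
\ortho{} is NP-complete for simple 4-regular planar graphs. On these graphs it is W[1]-hard when parameterized by the treewidth $k$, and under the Exponential Time Hypothesis (ETH) it has no $f(k)\,n^{o(k)}$-time algorithm for any computable $f$.
\end{theorem}

\noindent For 3-regular graphs, in contrast, linear time is enough~\cite{dlop}. Together with~\cite{jansen}, Theorem~\ref{thm:hard} shows that the form of Theorem~\ref{thm:main} is forced.

\begin{corollary}\label{cor:tight}
Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm running in $f(k)\,n^{O(1)}$ time guarantees (i) at most $c\cdot\opt(G)$ bends for a constant $c$, or (ii) at most $\opt(G)+h(\sigma)$ bends for a function $h$. Under ETH, (iii) the guarantee of Theorem~\ref{thm:main} cannot be achieved in $f(k)\,(n/\varepsilon)^{o(k)}$ time.
\end{corollary}

Our reduction also applies to \hv{}, where each edge must be one segment of a prescribed direction, horizontal or vertical. FPT approaches to this problem on subcubic graphs were asked for in~\cite{sketch}. We show that treewidth does not provide one (Theorem~\ref{thm:hv}).

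\smallskip\noindent\textbf{Proof strategy and paper organization.} Following~\cite{sketch}, we summarize a partial drawing by the way face boundaries run through it and by how much they turn. Similar records were used for Kandinsky drawings in~\cite{bbr}. The amounts of turning range over an interval of linear length, which is the source of the $n^{O(k)}$ running time. Rounding table entries along a balanced decomposition is a technique of Lampis~\cite{lampis}. Here it meets an obstacle: every face imposes an exact equation, whose terms may be large and cancel, so approximate values cannot certify that a drawing exists.

We therefore round the drawing itself. Adding bends to the few edges of a cut makes the amounts of turning multiples of a chosen unit, and opposite bends on the other side of the cut restore every face. The unit is proportional to the number of bends and low-degree vertices behind the cut, which bounds both the table size and the total error. Section~\ref{se:prelim} fixes notation, Section~\ref{se:sketch} proves the rounding lemma, and Section~\ref{se:algo} gives the algorithm. Section~\ref{se:hard} contains the lower bounds, and Section~\ref{se:open} lists open problems.

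\section{Preliminaries}\label{se:prelim}

Graphs are simple unless stated otherwise. Components can be drawn independently, and both $\opt$ and $\sigma$ add up over them. So we assume that $G=(V,E)$ is connected and $n\ge2$. Every planar 4-graph has an orthogonal drawing with at most three bends per edge, computable in linear time~\cite{bk}. Hence
\begin{equation}\label{eq:7n}
\opt(G)+\sigma\le 7n .
\end{equation}

\noindent\textbf{Embeddings.} Each edge has two directed versions, called \emph{darts}. A \emph{rotation system} is a cyclic order of the edges at each vertex. A vertex of degree $d$ then has $d$ \emph{corners}, one between each two consecutive edges. The \emph{faces} are the closed walks obtained by leaving each vertex along the edge that follows, clockwise, the edge of arrival. Every dart and every corner is used exactly once by the faces. By Euler's formula, the rotation system is planar if and only if it has $2-n+|E|$ faces.

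\smallskip\noindent\textbf{Orthogonal Representations.} Assign to each corner an \emph{angle} $\alpha\in\{1,2,3,4\}$, in units of $\pi/2$, so that the angles at each vertex sum to $4$. The \emph{turn} of the corner is $2-\alpha$. Assign to each dart an integer $\beta(u,v)=-\beta(v,u)$, its number of left bends minus its number of right bends. The \emph{rotation} of a face is the sum of the turns of its corners and of the values $\beta$ of its darts.

\begin{definition}
An \emph{orthogonal representation} of $G$ is a rotation system with angles and values $\beta$ such that one face has rotation $-4$ and all other faces have rotation $4$. Its number of bends is $\sum_{uv\in E}|\beta(u,v)|$.
\end{definition}

\noindent We have not required planarity, because it is automatic. The turns at a vertex of degree $d$ sum to $2d-4$, and the values $\beta$ cancel. So the rotations of all faces sum to $4|E|-4n$. If there are $F$ faces, this sum equals $4F-8$, and $F=2-n+|E|$.

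We can thus use Tamassia's theorem~\cite{tamassia} as follows. Every orthogonal drawing of a connected graph induces an orthogonal representation with no more bends, in which the outer face has rotation $-4$. Conversely, a representation with $b$ bends can be turned into a drawing with $b$ bends in $O(n+b)$ time. A drawing without bends is \emph{rectilinear}.

\smallskip\noindent\textbf{Tree-decompositions.} We use standard terminology~\cite{cygan}. A tree-decomposition of width $O(k)$ can be found in $2^{O(k)}n$ time~\cite{bddflp}, so we may let $k$ denote the width of a given one. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$. A \emph{hierarchy} is a rooted binary tree of nonempty subsets of $V$ in which the root is $V$, the leaves are the singletons, and each inner set is the disjoint union of its two children. The next lemma is a variant of the usual balancing of tree-decompositions~\cite{bh}.

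\begin{lemma}\label{le:hier}
Let $W=32(k+1)$. In $k^{O(1)}n\log n$ time one can compute a hierarchy, and a \emph{rank} $j(S)\in\{0,1,\dots\}$ for each of its sets, such that:
(a) $|\delta(S)|\le W$ for every set $S$;
(b) no child has larger rank than its parent;
(c) each vertex lies in at most six sets of each rank;
(d) at most $12n/2^j$ sets have rank $j$.
\end{lemma}

\begin{proof}
Take a nice tree-decomposition with an empty root bag, and place each vertex at the unique node that forgets it. Consider the tree edge above a node with bag $X$. An edge of $G$ whose ends are placed on different sides of this tree edge has an end in $X$. So there are at most $4(k+1)$ such edges. Repeatedly delete unoccupied leaves and suppress unoccupied nodes of degree two. The resulting tree $T$ has maximum degree three and at most $2n$ nodes, and satisfies the same bound.

A \emph{piece} is a subtree of $T$ left by at most two tree edges. We split pieces recursively, starting with $T$. Given a piece $P$ with at least two nodes, remove a centroid $z$. At most one component of $P-z$ is left by three tree edges. If there is one, remove from it the median $y$ of the inner ends of these three edges. This partitions $P$ into at most seven parts: the single nodes $z$ and $y$, and pieces with at most $|P|/2$ nodes.

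Build hierarchies for the vertices placed in each part, and merge them one after another, skipping parts without vertices. The at most six sets formed in this way get rank $\lfloor\log_2|P|\rfloor$. Singletons get rank $0$.

A union of parts is left by at most eight tree edges: two that leave $P$, and six at $z$ or $y$. This gives (a), and (b) is clear. Properly nested pieces differ in size by a factor of at least two. Hence the pieces with $\lfloor\log_2|P|\rfloor=j$ are pairwise disjoint, and there are at most $2n/2^j$ of them. This gives (c) and (d). \qed
\end{proof}

\section{Rounded Sketches}\label{se:sketch}

\noindent\textbf{Fragments.} Let $\emptyset\neq S\subseteq V$. A \emph{fragment} on $S$ consists of
\begin{itemize}
\item a cyclic order and angles summing to $4$ at each vertex of $S$;
\item values $\beta(u,v)=-\beta(v,u)$ on the edges inside $S$;
\item an integer $s(e)$ for each $e\in\delta(S)$.
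\end{itemize}
We call $s(e)$ the \emph{stub} of $e$. It counts the bends on an initial part of $e$, with sign, when $e$ is directed away from $S$. The \emph{cost} of the fragment is the sum of $|\beta|$ over the edges inside $S$ plus the sum of $|s|$ over $\delta(S)$.

Tracing faces in a fragment gives two kinds of walks. The \emph{closed faces} stay inside $S$. In addition, for each $e\in\delta(S)$ there is a \emph{strand}, which enters $S$ along $e$ and ends when it first leaves $S$, along an edge $\lambda(e)$. The map $\lambda$ is a permutation of $\delta(S)$. The \emph{roll-up number} of the strand is
\[
\rho(e)=-s(e)+(\text{sum of its turns and of its values }\beta\text{ inside }S)+s(\lambda(e)).
\]

\begin{definition}
A fragment is \emph{valid} if each closed face has rotation $4$ or $-4$, and the number $o$ of closed faces with rotation $-4$ is at most one. Its \emph{sketch} is the triple $(\lambda,\rho,o)$.
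\end{definition}

\noindent A valid fragment on $V$ with $o=1$ is exactly an orthogonal representation.

To \emph{twist} a fragment by $\tau\in\mathbb Z^{\delta(S)}$ is to replace $s$ by $s+\tau$. This keeps $\lambda$ and the closed faces, and replaces $\rho(e)$ by
\begin{equation}\label{eq:twist}
\rho(e)-\tau(e)+\tau(\lambda(e)).
\end{equation}
In particular, the sum of $\rho$ over each cycle of $\lambda$ is unchanged.

\smallskip\noindent\textbf{Rounding.} The algorithm stores only sketches of the following form.

\begin{definition}
Let $g$ and $N$ be positive integers. A triple $(\lambda,\rho,o)$ is \emph{$(g,N)$-rounded} if every cycle $c$ of $\lambda$ satisfies these conditions.
\begin{description}
\item[R1.] $\sum_{e\in c}\rho(e)\in\{2|c|-4,\;2|c|+4\}$.
\item[R2.] All but at most one $e\in c$ have $\rho(e)\in g\cdot\{-N,\dots,N\}$.
\end{description}
\end{definition}

\noindent By R1, the exceptional value in a cycle has two possibilities once the others are known. So for $|\delta(S)|\le W$ and fixed $g$, there are $(WN)^{O(W)}$ rounded triples, and they can be listed within the same bound.

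Let $H$ be an orthogonal representation of $G$. Let $H[S]$ be its restriction to $S$ with all stubs zero, which is a valid fragment. Let $K(S)$ be the number of bends of $H$ on edges inside $S$ plus the number of vertices in $S$ whose degree in $G$ is at most two.

\begin{lemma}\label{le:round}
Let $S\ne V$ and $|\delta(S)|\le W$. Let $g$ and $N$ be positive integers with $N\ge(2K(S)+6W)/g+1$. There is a vector $\tau\in\{0,\dots,g-1\}^{\delta(S)}$ such that $H[S]$ twisted by $\tau$ has a $(g,N)$-rounded sketch.
\end{lemma}

\begin{proof}
Let $(\lambda,\rho,o)$ be the sketch of $H[S]$. Take a drawing of $H$. Keep the subgraph induced by $S$ and, for each edge of $\delta(S)$, a short straight piece at its end in $S$. Each component of the result is an orthogonal drawing of a connected graph, whose faces have rotation $\pm4$. The strands of a cycle $c$ of $\lambda$ together form one such face. They are joined at $|c|$ free ends, each with turn $-2$. This proves R1, and R1 is preserved by twisting.

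Next we bound $\rho$. Each roll-up number is a sum of turns and values $\beta$, and each corner and dart occurs in at most one strand. At most one of the two darts of an edge has a negative value. A negative turn occurs only at a vertex of degree at most two, only once per vertex, and it is at least $-2$. So the negative terms of all strands together sum to at least $-2K(S)$. By R1, all terms together sum to at most $\sum_c(2|c|+4)\le 6W$. Hence the positive terms sum to at most $2K(S)+6W$, and
\[
|\rho(e)|\le 2K(S)+6W\qquad\text{for all }e\in\delta(S).
\]

Finally, consider a cycle $(e_1,\dots,e_r)$ of $\lambda$, and set $\tau(e_1)=0$. For $i=1,\dots,r-1$ in turn, choose $\tau(e_{i+1})\in\{0,\dots,g-1\}$ so that $\rho(e_i)-\tau(e_i)+\tau(e_{i+1})$ is divisible by $g$. By~\eqref{eq:twist}, this number is the new roll-up number of $e_i$. Its absolute value is less than $2K(S)+6W+g\le gN$, which gives R2. \qed
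\end{proof}

\noindent\textbf{Gluing.} Let $F_1$ and $F_2$ be fragments on disjoint sets $S_1$ and $S_2$, with stubs $s_1$ and $s_2$, and let $S=S_1\cup S_2$. Let $x$ be an integer vector indexed by $\delta(S_1)\cup\delta(S_2)$. \emph{Gluing with $x$} produces the fragment on $S$ that agrees with each $F_i$ inside $S_i$ and has
\begin{align*}
s(e)&=s_i(e)+x(e)&&\text{for }e\in\delta(S)\cap\delta(S_i),\\
\beta(u,v)&=s_1(e)+x(e)-s_2(e)&&\text{for }e=uv\text{ with }u\in S_1,\ v\in S_2.
\end{align*}
Its cost is at most the sum of the two costs plus $\|x\|_1$.

\begin{lemma}\label{le:glue}
For valid $F_1$ and $F_2$, whether the glued fragment is valid and has a given sketch $q$ depends only on $x$ and on the sketches $q_1,q_2$ of $F_1,F_2$. Let $d(q_1,q_2,q)$ be the minimum of $\|x\|_1$ over the vectors $x$ for which this happens, or $\infty$ if there is none. If $|\delta(S_1)|,|\delta(S_2)|\le W$, then this value and a minimizer can be computed with $W^{O(1)}$ arithmetic operations.
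\end{lemma}

\begin{proof}
The closed faces of $F_1$ and $F_2$ are unchanged. Every other walk of the glued fragment, whether a strand or a new closed face, is a concatenation of strands of $F_1$ and $F_2$. The pattern of concatenation is determined by the two permutations. The roll-up number or rotation of such a walk is the sum of the roll-up numbers of its parts plus a signed sum of entries of $x$. Over all these walks, each $x(e)$ occurs once with sign $+$ and once with sign $-$, once for each dart of $e$. This proves the first claim.

To compute $d$, first check that the resulting permutation is that of $q$. The three values of $o$ determine how many new closed faces must have rotation $-4$. This number must be zero or one, and we try all choices of the face. Now every walk has a prescribed value. These equations are the conservation constraints of a flow problem with one node per walk and one undirected, uncapacitated, unit-cost link per entry of $x$. The network has size $O(W)$ and integer supplies, so an integral optimum is found in strongly polynomial time~\cite{orlin}. \qed
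\end{proof}

\section{The Parameterized Algorithm}\label{se:algo}

\textbf{Overview.} The algorithm processes the hierarchy of Lemma~\ref{le:hier} bottom-up. For each set it keeps only rounded sketches, and it pays for the bends needed to pass from the sketches of the children to that of the parent. All equations hold exactly, so the output is always a true representation. Small sets are rounded most accurately. This makes the errors summable over the ranks and keeps the tables small at the many low nodes.

\smallskip\noindent\textbf{The algorithm.} For each rank $j$ put
\[
\eta_j=\frac{\varepsilon}{24\,W(j+1)^2},\qquad N_j=\lceil 4/\eta_j\rceil+6W+1 .
\]
For a set $S\ne V$ of the hierarchy, let $Q(S)$ contain all triples on $\delta(S)$ that are $(g,N_{j(S)})$-rounded for some power of two $g\le 7n$. Let $Q(V)$ contain only the empty sketch with $o=1$. For each $q\in Q(S)$ we compute a value $A(S,q)$.

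\textbf{$S$ is a singleton.} Let $A(S,q)$ be the least cost of a fragment on $S$ with sketch $q$, or $\infty$. We try the constantly many cyclic orders and angle assignments. For each, the best stubs are given by a flow problem as in Lemma~\ref{le:glue}.

\textbf{$S$ has children $S_1$ and $S_2$.} Let
\[
A(S,q)=\min_{q_1\in Q(S_1),\;q_2\in Q(S_2)}\bigl(A(S_1,q_1)+A(S_2,q_2)+d(q_1,q_2,q)\bigr).
\]
At the root, the algorithm traces back the minimizers, performs the gluings, and draws the resulting representation.

\begin{lemma}\label{le:correct}
The algorithm returns an orthogonal drawing of $G$ with at most $\opt(G)+\varepsilon(\opt(G)+\sigma)$ bends.
\end{lemma}

\begin{proof}
By induction and Lemma~\ref{le:glue}, every finite entry $A(S,q)$ yields a valid fragment with sketch $q$ and cost at most $A(S,q)$. At the root this is an orthogonal representation. It remains to bound the root entry.

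Let $H$ be a representation with $\opt(G)$ bends, with values $\beta$, and define $K(\cdot)$ from $H$. Then $K(V)=\opt(G)+\sigma$. For a set $S\ne V$ of rank $j$, let $g_S$ be the largest power of two not exceeding $\max\{1,\eta_jK(S)\}$. By~\eqref{eq:7n} we have $g_S\le7n$. Also $g_S>\eta_jK(S)/2$, so $N_j\ge(2K(S)+6W)/g_S+1$. Lemma~\ref{le:round} gives a vector $\tau_S$ such that $H[S]$ twisted by $\tau_S$ is a fragment $F_S$ whose sketch lies in $Q(S)$. Moreover,
\[
\|\tau_S\|_1\le W(g_S-1)\le W\eta_jK(S).
\]
Let $F_V=H$, and let $\tau_V$ be the empty vector.

For a singleton $S$, the cost of $F_S$ is $\|\tau_S\|_1$. If $S$ has children $S_1$ and $S_2$, then $F_S$ is obtained by gluing $F_{S_1}$ and $F_{S_2}$ with
\begin{align*}
x(e)&=\tau_S(e)-\tau_{S_i}(e)&&\text{for }e\in\delta(S)\cap\delta(S_i),\\
x(e)&=\beta(u,v)-\tau_{S_1}(e)+\tau_{S_2}(e)&&\text{for }e=uv\text{ with }u\in S_1,\ v\in S_2.
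\end{align*}
The recurrence may choose the sketches of these fragments. Add up the costs at the leaves and the norms of all these vectors $x$. Each edge of $G$ contributes $|\beta|$ once, at the smallest set containing both its ends. Each $\tau_S$ contributes twice, at $S$ and at its parent. By Lemma~\ref{le:hier}(c), the numbers $K(S)$ over the sets of one rank sum to at most $6K(V)$. So the root entry exceeds $\opt(G)$ by at most
\[
2\sum_S\|\tau_S\|_1\le 12\,W K(V)\sum_{j\ge0}\eta_j=\frac{\varepsilon}{2}\cdot\frac{\pi^2}{6}\,K(V)\le\varepsilon K(V).
\]
\qed
\end{proof}

\begin{lemma}\label{le:time}
The algorithm runs in $(k/\varepsilon)^{O(k)}\,n\log^3n$ time.
\end{lemma}

\begin{proof}
A set of rank $j$ has $(WN_j)^{O(W)}\log n=(k(j+1)/\varepsilon)^{O(k)}\log n$ table entries. Its children have rank at most $j$. So by Lemma~\ref{le:glue}, all triples $(q_1,q_2,q)$ at this set are handled in $(k(j+1)/\varepsilon)^{O(k)}\log^3n$ time. By Lemma~\ref{le:hier}(d), the total is
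\[
(k/\varepsilon)^{O(k)}\,n\log^3n\cdot\sum_{j\ge0}\frac{(j+1)^{O(k)}}{2^j},
\]
and the last sum is $(2k)^{O(k)}$. The final representation has $O(n)$ bends and is drawn in linear time. \qed
\end{proof}

\noindent Theorem~\ref{thm:main} follows from Lemmas~\ref{le:correct} and~\ref{le:time}.

\section{Lower Bounds}\label{se:hard}

Our reductions follow the plan of Garg and Tamassia~\cite{gt}, as adapted by Jansen et al.~\cite{jansen}: edges of a dual graph are replaced by rigid spirals, called \emph{tendrils}, whose flips encode an orientation. What is new here is the design of tendrils with restricted degrees, and a 4-regular gadget that behaves like a degree-2 vertex.

A \emph{circulating orientation} of a graph with nonnegative integer edge weights is one in which each vertex has equal incoming and outgoing weight. We use the following result.

\begin{lemma}[Jansen et al.~\cite{jansen}]\label{le:co}
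An instance of \textsc{Multicolored Clique} with parameter $\kappa$ can be transformed in polynomial time into a simple, triconnected, triangulated planar graph $P$ of pathwidth $O(\kappa)$ with polynomially bounded weights, such that $P$ has a circulating orientation if and only if the instance is positive.
\end{lemma}

\noindent\textsc{Multicolored Clique} is NP-hard and W[1]-hard, and has no $f(\kappa)\,n^{o(\kappa)}$-time algorithm under ETH~\cite{cygan}. So it suffices to give polynomial reductions from these graphs $P$ that produce graphs of treewidth $O(\kappa)$.

\smallskip\noindent\textbf{Frames.} Let $D$ be the dual of $P$, with the inherited weights $w$. It is cubic and triconnected, and its treewidth exceeds that of $P$ by at most one~\cite{bmt}. Call an orientation \emph{balanced} if on every cycle the forward edges and the backward edges have the same total weight. The face boundaries generate the cycle space. Hence $P$ has a circulating orientation if and only if $D$ has a balanced one.

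Let $B$ be a biconnected weighted planar multigraph of maximum degree at most four. Fix an orthogonal drawing $\Gamma_0$ of $B$ with values $|\beta_0(e)|\le7$. To obtain it, subdivide each edge once and apply~\cite{bk}. Put
\[
M=12|E(B)|+4|V(B)|+8 .
\]
The \emph{frame} of $B$ arises by subdividing each edge $e$ with $|\beta_0(e)|+2$ \emph{free} vertices, followed by $Mw(e)$ vertices that form the \emph{spine} of $e$.

\begin{lemma}\label{le:frame}
(a) If $B$ has a balanced orientation, then its frame has a rectilinear drawing in which each subdivision vertex is a corner, all turns of any one spine have the same sign, and the edges leave the vertices of $B$ in the same directions as in $\Gamma_0$.

(b) If the frame has a rectilinear drawing in which the total turn along the spine of each edge $e$ is within $2$ of $Mw(e)$ or of $-Mw(e)$, then $B$ has a balanced orientation.
\end{lemma}

\begin{proof}
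(a) Keep the embedding and the angles of $\Gamma_0$. Let every free vertex of $e$ turn left or right, so that these turns sum to $\beta_0(e)$. Let every spine vertex turn left when $e$ is traversed along its orientation. Each face of $B$ is bounded by a cycle, so by balance its rotation is unchanged. This is a representation without bends. As $4$ divides $M$, the directions at the vertices of $B$ agree with those of $\Gamma_0$ after rotating the whole drawing.

(b) Orient each edge of positive weight so that its spine turns left in total, and the other edges arbitrarily. A cycle of $B$ is drawn as a simple polygon, whose turns sum to $\pm4$. This sum differs from $M$ times the signed weight of the cycle by at most $11|E(B)|+|V(B)|$. By the choice of $M$, the signed weight is zero. \qed
\end{proof}

\noindent\textbf{Degrees Two and Four.} By Petersen's theorem, $D$ has a perfect matching. Double its edges, giving each copy the weight of the original. The result is a 4-regular planar multigraph $B$, which has a balanced orientation if and only if $D$ has one. Build $G_1$ from the frame of $B$ by adding, for each nonempty spine $p_1,\dots,p_r$,
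\begin{itemize}
\item a 4-cycle $p_i\,a_i\,c_i\,b_i$ for each $i\le r$;
\item an edge $b_ia_{i+1}$ and a path $b_i\,d_i\,d_i'\,a_{i+1}$ for each $i<r$.
\end{itemize}
The graph $G_1$ is simple, planar and biconnected, and all its degrees are two or four.

\begin{lemma}\label{le:24}
If $G_1$ has a rectilinear drawing, then $B$ has a balanced orientation. If $B$ has a balanced orientation, then $G_1$ has a rectilinear drawing in which every degree-2 vertex is a corner.
\end{lemma}

\begin{proof}
In a rectilinear drawing every 4-cycle is a rectangle. So $p_ia_i\perp p_ib_i$ for all $i$, while $p_ib_i\perp p_ip_{i+1}$ for $i<r$, and $p_ia_i\perp p_ip_{i-1}$ for $i>1$. The four edges at $p_i$ have distinct directions. It follows, for every $i$, that $p_ia_i$ is opposite to the outgoing frame edge and $p_ib_i$ is opposite to the incoming frame edge.

Thus the frame turns at $p_i$. If it turns left, then $a_i$ is to the right of the incoming edge and $b_i$ is to the right of the outgoing edge, and symmetrically for a right turn. The rectangle $p_i\,p_{i+1}\,a_{i+1}\,b_i$ puts $b_i$ and $a_{i+1}$ on the same side of $p_ip_{i+1}$. Hence all turns of a spine have the same sign, and Lemma~\ref{le:frame}(b) applies.

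For the second claim, take the drawing of Lemma~\ref{le:frame}(a) and a small $\gamma>0$. Draw each cycle $p_ia_ic_ib_i$ as a square of side $\gamma$ on the outer side of the turn at $p_i$. Draw $b_ia_{i+1}$ and $d_id_i'$ parallel to $p_ip_{i+1}$, at distances $\gamma$ and $2\gamma$. No crossings arise, and all degree-2 vertices are corners. \qed
\end{proof}

\noindent\textbf{4-Regular Graphs.} The \emph{square antiprism} has vertices $x_i,y_i$ and edges $x_ix_{i+1}$, $y_iy_{i+1}$, $x_iy_i$, $x_{i+1}y_i$, for $i\in\mathbb Z_4$. It is 4-regular, planar and triconnected. Its faces are the triangles $T_i=x_ix_{i+1}y_i$ and $U_i=y_iy_{i+1}x_{i+1}$, and the quadrilaterals $L=x_0x_1x_2x_3$ and $Y=y_0y_1y_2y_3$.

Our \emph{gadget} is the antiprism without the edge $x_0x_1$. Build $G_2$ from $G_1$ by replacing each degree-2 vertex with a copy of the gadget, attaching one of its two edges to $x_0$ and the other to $x_1$. Then $G_2$ is simple, planar and 4-regular.

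Since $G_1$ is biconnected, the part of $G_2$ outside a gadget is connected. A path through this part completes the gadget to a subdivision of the antiprism. So in every embedding of $G_2$, the cycles $T_1,T_2,T_3,U_0,\dots,U_3,Y$ bound faces, which we call the \emph{own} faces of the gadget. What remains of $L$ and of $R=T_0$ are its two \emph{sides}. The rotation of a side is the sum of the turns and values $\beta$ along it, including the turns at $x_0$ and $x_1$.

\begin{lemma}\label{le:gadget}
In every orthogonal representation of $G_2$, each gadget carries at least nine bends. If it carries exactly nine, then none of its own faces is the outer face, and the sides $L$ and $R$ have rotations $-1$ and $1$. Moreover, nine bends can be placed on the gadget so that all its own faces have rotation $4$ and the sides have these rotations.
\end{lemma}

\begin{proof}
All turns in $G_2$ equal $1$. For an own face or side $f$, let $\nu(f)$ be the sum of $\beta$ over its darts in the gadget. Then $\nu(f)=1$ for the seven own triangles and $\nu(Y)=0$, except that the value is smaller by $8$ for the outer face. Let $\varphi$ be a function on own faces and sides that vanishes on $L$ and $R$ and changes by at most one across each gadget edge. Choosing one dart $a$ for each such edge, we have
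\begin{equation}\label{eq:dual}
\sum_f\varphi(f)\nu(f)=\sum_a\beta(a)\bigl(\varphi(\text{left of }a)-\varphi(\text{right of }a)\bigr)\le\sum_a|\beta(a)| .
\end{equation}
Let $\varphi_0$ be the distance from $\{L,R\}$ in the dual of the gadget. It equals $1$ on $T_1,T_2,T_3,U_0,U_3$ and $2$ on $U_1,U_2,Y$.

Suppose first that an own face $f_0$ is the outer face. Take $\varphi(f)=\min\{\varphi_0(f),\mathrm{dist}(f,f_0)-1\}$. This is $-1$ at $f_0$, zero on the own faces adjacent to $f_0$, and at least $1$ on all other own faces. If $f_0$ is a triangle, at least four other own triangles are not adjacent to it, and the left side of~\eqref{eq:dual} is at least $7+4$. If $f_0=Y$, it is at least $8+3$. In both cases there are at least eleven bends.

Otherwise, take $\varphi=\varphi_0$. The left side of~\eqref{eq:dual} is $5\cdot1+2\cdot2=9$. If equality holds, then edges with the same value of $\varphi_0$ on both sides have no bends, and every other edge has $\beta\ge0$ as seen from its face of larger value. No neighbor of $Y$ has a larger value than $Y$, and $\nu(Y)=0$, so the edges of $Y$ have no bends. The edges between $U_0$ and $T_1$ and between $U_3$ and $T_3$ have none either. Thus each of $U_0$ and $U_3$ has exactly one bend, on the edge it shares with $R$. So $\nu(R)=-2$, and $\nu(L)=-5$ because all values $\nu$ sum to zero. The rotations of the sides are $3-2=1$ and $4-5=-1$.

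For the last claim, place one bend on each of $x_1y_0$, $x_0y_0$, $x_2y_1$, $x_3y_3$ and $x_2x_3$, and two on each of $x_1x_2$ and $x_3x_0$. Make every bend convex in the incident face with the larger value of $\varphi_0$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Let $t$ be the number of gadgets. We claim that $\opt(G_2)\le9t$ if and only if $B$ has a balanced orientation.

Given such an orientation, take the drawing of $G_1$ from Lemma~\ref{le:24}. Each degree-2 vertex has turn $1$ in one face and $-1$ in the other. Replace it by the nine-bend gadget or its mirror image, with $R$ in the former face. All old faces keep their rotation, so this is a representation of $G_2$ with $9t$ bends.

Conversely, suppose that a representation of $G_2$ has at most $9t$ bends. By Lemma~\ref{le:gadget}, each gadget has exactly nine, and no other edge has any. Replace each gadget by a degree-2 vertex whose two turns are the rotations of the sides. This is a representation of $G_1$ without bends, and Lemma~\ref{le:24} gives a balanced orientation.

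The graph $G_2$ has polynomial size. It arises from $D$ by replacing each edge with a graph of bounded treewidth attached at the two ends of that edge, so its treewidth is $O(\kappa)$. The hardness claims now follow from Lemma~\ref{le:co}. An orthogonal representation certifies membership in NP. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:tight}]
An algorithm as in (i) decides whether $\opt(G)=0$, which is W[1]-hard by treewidth~\cite{jansen}. For (ii), run the algorithm on $m>h(0)$ disjoint copies of a 4-regular graph $G$. It returns fewer than $m(b+1)$ bends if and only if $\opt(G)\le b$, contrary to Theorem~\ref{thm:hard}. For (iii), take $\varepsilon=1/(8n)$. By~\eqref{eq:7n} the error is less than one, so the output is optimal, again contrary to Theorem~\ref{thm:hard}. \qed
\end{proof}

\noindent\textbf{HV Planarity.} An \emph{HV-drawing} of a graph whose edges are labeled H or V is a rectilinear drawing in which the H-edges are horizontal and the V-edges are vertical. \hv{} asks whether one exists. It is NP-complete on subcubic graphs~\cite{dlp} and solvable in $n^{O(k)}$ time~\cite{sketch}.

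\begin{theorem}\label{thm:hv}
\hv{} on graphs of maximum degree three is W[1]-hard when parameterized by the treewidth $k$. Under ETH it has no $f(k)\,n^{o(k)}$-time algorithm.
\end{theorem}

\begin{proof}
Take the frame of $B=D$. On each subdivided edge, label the first edge by its direction in $\Gamma_0$, and alternate the labels at every subdivision vertex. For each nonempty spine $p_1,\dots,p_r$, make two additions.
\begin{itemize}
\item For each $i$, add an edge $p_ia_i$ with the label of the frame edge entering $p_i$.
\item For $2\le i\le r$, add a path $a_i\,c_i\,b_i\,a_{i-1}$. Its middle edge has the label of $p_{i-1}p_i$, and its other two edges have the other label.
\end{itemize}
The resulting graph is subcubic and planar, and has treewidth $O(\kappa)$.

In an HV-drawing, $a_i$ lies straight ahead of the edge entering $p_i$. The cycle $C_i=p_{i-1}\,p_i\,a_i\,c_i\,b_i\,a_{i-1}$ changes label four times, so it is a rectangle. It lies on the outer side of the turn at $p_{i-1}$. Suppose that the turns at $p_{i-1}$ and $p_i$ differ for some $1<i<r$. Then $p_ip_{i+1}$ starts in the interior of $C_i$. The edge $a_ib_{i+1}$ continues the side $p_{i-1}a_i$ beyond the corner $a_i$, so it is outside $C_i$. But these two edges are the ends of the path $C_{i+1}-p_ia_i$, which is internally disjoint from $C_i$. This contradicts planarity. Hence the first $r-1$ turns of each spine agree, and Lemma~\ref{le:frame}(b) gives a balanced orientation.

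Conversely, given a balanced orientation, the drawing of Lemma~\ref{le:frame}(a) respects the labels of the frame. For a small $\gamma>0$, put $a_i$ at distance $\gamma$ ahead of $p_i$. Draw $C_i$ as a rectangle of width $2\gamma$ along $p_{i-1}a_i$, on the outer side of the spine. This is an HV-drawing, and the theorem follows from Lemma~\ref{le:co}. \qed
\end{proof}

\section{Open Problems}\label{se:open}

Our approximation scheme needs small treewidth, and we do not know whether the guarantee $\opt+\varepsilon(\opt+\sigma)$ can be achieved in polynomial time for all planar 4-graphs and each fixed $\varepsilon$. Twisting alone does not seem sufficient, since a large cut has too many roll-up numbers to store. It would also be interesting to remove the factors $k^{O(k)}$ and $\log^3n$ from Theorem~\ref{thm:main}. Finally, does a similar scheme exist in the Kandinsky model with a free embedding, where degrees are unbounded and small treewidth no longer gives small edge cuts?

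\end{document}
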